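\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\si}{\sigma}
\newcommand{\fa}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Lim}{Lim}

\title{A short proof of the fast-reaction limit\\
for two-component Glauber-Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two species of particles follow Kawasaki dynamics on a periodic lattice,
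each with its own jump rate, and annihilate in pairs at rate $K$ when they
share a site.  De Masi, Funaki, Presutti and Vares proved by the relative
entropy method that, if $K$ diverges slowly, the species segregate and their
densities solve the two-phase Stefan problem.  We give a short and elementary
proof, based on a differential inequality for one two-point function and on an
$L^2$ stability estimate for the limit equation.  It applies to every
diverging $K$ and to every initial distribution with a macroscopic profile.
\end{abstract}

\section{Introduction}

A standard description of two strongly competing species is the
reaction-diffusion system
\begin{equation} \label{eq:RD}
\partial_t u_i = d_i \De u_i - K u_1u_2, \quad i=1,2.
\end{equation}
When $K\to\infty$, the two densities come to occupy disjoint regions, and the
common boundary of these regions moves as in the two-phase Stefan problem,
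see \cite{DHMP}, \cite{CDHMN}.  De Masi, Funaki, Presutti and Vares
\cite{DFPV} obtained the same limit from a particle system on a lattice of
side $N$, for $K\le\delta(\log N)^{1/2}$.  They compare the law of the process,
in relative entropy, with a product measure built from a lattice version of
\eqref{eq:RD}.  The comparison requires pointwise and gradient bounds on the
lattice solution, the flow lemma of \cite{JM}, integration by parts and
concentration inequalities.  A compactness argument and a uniqueness theorem
from \cite{CDHMN} then identify the limit.

The purpose of this paper is to prove their theorem without these tools,
and without using the system \eqref{eq:RD} at all.  No upper bound on $K$
is needed.

Our argument has a probabilistic part and an analytic part.  In the first, we
study the overlap of one species with the other after smoothing by the lattice
heat semigroup.  The Kawasaki generator acts on this quantity exactly as the
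derivative in the smoothing time, and a killing lowers it by at most twice the
mass that each species loses.  Thus the overlap at macroscopic distances is
controlled by the overlap at distance zero, which is small because the total
mass is bounded.  This gives segregation.  In the second part, we observe that
the smoothed difference of the two densities then solves the limit equation up
to small errors, and that any two such approximate solutions are close.
Existence, uniqueness and convergence all follow from this one estimate.

\subsection{Model}

Let $\T_N^d=(\Z/N\Z)^d$, $N\ge3$, and $\T^d=(\R/\Z)^d$.  A configuration is a
pair $\si=(\si_1,\si_2)$ with
$\si_i=\{\si_{i,x}\}_x\in\{0,1\}^{\T_N^d}$.  We write $\si_i^{x,y}$ for
$\si_i$ with its values at $x$ and $y$ exchanged, and $\si_i^x$ for $\si_i$
with its value at $x$ flipped.  Given $d_1,d_2>0$ and $K=K(N)>0$, let
$\si^N(t)$ be the Markov process with generator $L_N=N^2L_0+KL_G$, where
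\begin{align*}
L_0f(\si) &= \frac12\sum_{x,y:\,|x-y|=1}
\Big[d_1\{f(\si_1^{x,y},\si_2)-f(\si)\}
+d_2\{f(\si_1,\si_2^{x,y})-f(\si)\}\Big],\\
L_Gf(\si) &= \sum_{x}\si_{1,x}\si_{2,x}\{f(\si_1^x,\si_2^x)-f(\si)\}.
\end{align*}
Its empirical measures are
$$
\alpha_i^N(t)=N^{-d}\sum_{x\in\T_N^d}\si^N_{i,x}(t)\,\delta_{x/N},
\quad i=1,2.
$$
The bracket $\lan\cdot,\fa\ran$ denotes the integral of $\fa$ over $\T^d$
against a measure or a density, and $\|\cdot\|$ is the norm of $L^2(\T^d)$.

\subsection{Main result}

We make two assumptions.
\begin{itemize}
\item[(B1)] There are measurable $u_i(0,\cdot):\T^d\to[0,1]$, $i=1,2$, such
that $\lan\alpha_i^N(0),\fa\ran\to\lan u_i(0),\fa\ran$ in probability for
every $\fa\in C^\infty(\T^d)$.
\item[(B2)] $K(N)\to\infty$ as $N\to\infty$.
\end{itemize}
Set $w_0=u_1(0)-u_2(0)$ and $\D(s)=d_1s^+-d_2s^-$, where
$s^\pm=\max(\pm s,0)$.

\begin{theorem} \label{thm:main}
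Under {\rm (B1)} and {\rm (B2)}, the initial profiles extend to bounded
nonnegative functions $u_1(t,r)$, $u_2(t,r)$, $t\ge0$, $r\in\T^d$, with the
following properties.\\
{\rm (1)} For every $t\ge0$, $\varepsilon>0$ and $\fa\in C^\infty(\T^d)$,
$$
\lim_{N\to\infty}P\big(|\lan\alpha_i^N(t),\fa\ran-\lan u_i(t),\fa\ran|
>\varepsilon\big)=0,\quad i=1,2,
$$
and for every $t>0$ we have $u_1(t,r)u_2(t,r)=0$ for a.e.\ $r$.\\
{\rm (2)} The difference $w=u_1-u_2$ is the unique weak solution of
\begin{equation} \label{eq:P}
\partial_tw=\De\D(w),\qquad w(0)=w_0.
\end{equation}
\end{theorem}

Equation \eqref{eq:P} is the weak form of the two-phase Stefan problem without
latent heat, see \cite{DHMP}.  We use the same notion of solution as
\cite{DFPV}.

\begin{defn} \label{def:weak}
A function $w$ is a weak solution of \eqref{eq:P} if, for each $T>0$, it
belongs to $L^\infty([0,T]\times\T^d)$ and
\begin{equation} \label{eq:weak}
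\int_0^T\big\{\lan w,\partial_t\psi\ran+\lan\D(w),\De\psi\ran\big\}dt
=-\lan w_0,\psi(0)\ran
\end{equation}
whenever $\psi\in C^{1,2}([0,T]\times\T^d)$ and $\psi(T,\cdot)=0$.
\end{defn}

The next statement contains Theorem 1.1 of \cite{DFPV}, since its hypotheses
are implied by the conditions (A1)--(A4)$_\delta$ imposed there.

\begin{cor} \label{cor:main}
Let $u_i^N(0,\cdot):\T_N^d\to[0,1]$, $i=1,2$, regarded as step functions on
$\T^d$, converge weakly in $L^2(\T^d)$ to $u_i(0,\cdot)$.  Let $\nu_0^N$ be the
product Bernoulli measure with these means and $\mu_0^N$ the law of
$\si^N(0)$.  If the relative entropy satisfies $H(\mu_0^N|\nu_0^N)=o(N^d)$ and
$K(N)\to\infty$, then the conclusions of Theorem \ref{thm:main} hold.
\end{cor}

\begin{rem}
{\rm At $t=0$, the relation $u_1u_2=0$ is a property of the data and cannot be
part of the conclusion: the conditions of \cite{DFPV} allow
$\mu_0^N=\nu_0^N$ with $u_1^N(0,\cdot)=u_2^N(0,\cdot)\equiv\frac12$.
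The theorem covers such data, which segregate instantly.}
\end{rem}

The segregation estimate, Theorem \ref{thm:seg}, is the heart of the paper and
is proved in Section \ref{sec:2}.  In Section \ref{sec:3} we deduce that the
smoothed empirical measures solve \eqref{eq:P} approximately.  Section
\ref{sec:4} contains the stability estimate and completes the proofs.

Funaki \cite{F99} derived \eqref{eq:P} earlier from a model in which
annihilation is instantaneous, and Sasada \cite{Sa} treated a two-species
model with both annihilation and creation.  Hayashi \cite{H1}, \cite{H2}
extended the relative entropy approach of \cite{DFPV} to unbalanced reactions
and to zero-range dynamics, again for slowly diverging $K$.

Several of our ingredients are borrowed.  Passing to the difference of the two
densities, and bounding the total reaction by the initial mass, are standard
in this subject \cite{DHMP}, \cite{CDHMN}, \cite{DFPV}; see also \cite{BQ} for
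annihilating walks with equal jump rates.  The idea of applying the generator
to a sum over pairs of particles, in order to compare collisions with products
of smoothed densities, appears in the work of Hammond and Rezakhanlou
\cite{HR} on coagulation.  Proposition \ref{prop:stab} is Oleinik's classical
uniqueness argument (see \cite{V}, Chapter 5) with error terms kept, and is a
form of the $H^{-1}$ method, cf.\ \cite{GQ}.  What we add is the estimate of
Section \ref{sec:2} and the resulting direct route to the limit.

\section{Two-point function method} \label{sec:2}

For functions on $\T_N^d$, let
$$
\lan f,g\ran_N=N^{-d}\sum_xf_xg_x,\qquad
(\De^Nf)_x=N^2\sum_{y:\,|y-x|=1}(f_y-f_x).
$$
Put $\bar d=d_1+d_2$ and $P_a^N=e^{a\bar d\De^N}$ for $a\ge0$.  This is a
symmetric stochastic matrix.  We define the overlap of the two species, its
mean, and the mean mass of the first species by
$$
Q_a(\si)=\lan\si_1,P_a^N\si_2\ran_N,\quad
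F(t,a)=E[Q_a(\si^N(t))],\quad
m(t)=E[\lan\si_1^N(t),1\ran_N].
$$
All three take values in $[0,1]$, and $F$ and $m$ are smooth because the state
space is finite.  The following bound holds for every $N$, every $K>0$ and
every initial distribution.

\begin{theorem} \label{thm:seg}
Let $t>0$ and let $n\ge4$ be an integer.  Then
$$
F(t,a)\le\frac8n+\frac{n^n}{Kt}\qquad\text{for } 0\le a\le tn^{-n}.
$$
\end{theorem}

\subsection{Calculation of the derivatives of $F$}

\begin{lem} \label{lem:F}
For $0\le s\le\tau$, we have
\begin{align}
& m(s)-m(\tau)=K\int_s^\tau F(\theta,0)\,d\theta, \label{eq:mass}\\
& 0\le F(s,a+\tau-s)-F(\tau,a)\le2\{m(s)-m(\tau)\},\quad a\ge0,
\label{eq:transport}\\
& |F(s,b)-F(s,a)|\le\frac{b-a}a,\quad 0<a\le b. \label{eq:lip}
\end{align}
\end{lem}

\begin{proof}
Exchanges conserve mass, so $L_N\lan\si_1,1\ran_N=-KQ_0$.  This gives
\eqref{eq:mass}.

We have $N^2L_0\si_{i,x}=d_i(\De^N\si_i)_x$.  Since $Q_a$ is linear in each of
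$\si_1$ and $\si_2$, and $L_0$ moves one species at a time,
$$
N^2L_0Q_a=d_1\lan\De^N\si_1,P_a^N\si_2\ran_N
+d_2\lan\si_1,P_a^N\De^N\si_2\ran_N=\partial_aQ_a.
$$
If $\si_{1,x}=\si_{2,x}=1$, a killing at $x$ lowers $Q_a$ by
$$
Q_a(\si)-Q_a(\si_1^x,\si_2^x)
=N^{-d}\big\{(P_a^N\si_2)_x+(P_a^N\si_1^x)_x\big\}\in[0,2N^{-d}].
$$
Summing over such $x$, we get $-2Q_0\le L_GQ_a\le0$.  Therefore
$$
-2KF(t,0)\le(\partial_t-\partial_a)F(t,a)\le0.
$$
Integrate this along the segment $(\theta,a+\tau-\theta)$,
$s\le\theta\le\tau$, and use \eqref{eq:mass} to obtain \eqref{eq:transport}.

Finally, $\bar d\De^N$ is symmetric and nonpositive, and
$\lan\si_i,\si_i\ran_N\le1$.  Hence
$|\partial_aQ_a|\le\sup_{\lambda\ge0}\lambda e^{-a\lambda}\le1/a$, which gives
\eqref{eq:lip}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seg}}

We look for a period shortly before $t$ in which little mass is lost.  Let
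$t_j=t(1-n^{-j})$.  Since $m$ is nonincreasing with values in $[0,1]$, there is
$j\in\{0,\dots,n-1\}$ such that $m(t_j)-m(t_{j+1})\le1/n$.  Set $s=t_j$ and
$h=t-t_{j+1}$, so that $t-s=nh$ and $h\ge tn^{-n}\ge a$.  By \eqref{eq:mass},
there is $\tau\in[t-2h,t-h]$ with $F(\tau,0)\le1/(Kh)$.  Note that
$$
\tau-s\ge(n-2)h,\qquad t-\tau+a\le3h,\qquad m(s)-m(\tau)\le\frac1n.
$$
We apply in turn the lower bound in \eqref{eq:transport}, then \eqref{eq:lip},
and then the upper bound in \eqref{eq:transport}:
$$
F(t,a)\le F(s,a+t-s)\le F(s,\tau-s)+\frac3{n-2}
\le F(\tau,0)+\frac2n+\frac3{n-2}.
$$
As $F(\tau,0)\le n^n/(Kt)$ and $3/(n-2)\le6/n$, the theorem follows. \qed

\section{Consequence of Theorem \ref{thm:seg}} \label{sec:3}

From now on we assume (B1) and (B2), fix $T>0$, and abbreviate
$$
\Lim:=\limsup_{a\downarrow0}\,\limsup_{N\to\infty}.
$$
For $a>0$, let $p_a$ be the heat kernel on $\T^d$ at time $\bar da/2$.  It is
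a smooth even probability density with Fourier coefficients
$e^{-2\pi^2\bar da|k|^2}$, $k\in\Z^d$.  Omitting the dependence on $N$ and $a$,
we define
$$
v_i(t)=p_a*\alpha_i^N(t),\qquad v=v_1-v_2,\qquad z=d_1v_1-d_2v_2.
$$
The Riemann sums $N^{-d}\sum_xp_a(r-x/N)$ tend to $1$ uniformly in $r$, so
$0\le v_i\le2$ as soon as $N\ge N_0(a)$.  We also have
\begin{equation} \label{eq:split}
v_1=v^++v_1\wedge v_2,\quad v_2=v^-+v_1\wedge v_2,\quad
z-\D(v)=(d_1-d_2)(v_1\wedge v_2).
\end{equation}

\begin{prop} \label{prop:min}
We have $\Lim E\|(v_1\wedge v_2)(t)\|^2=0$ for every $t>0$, and
$$
\Lim\int_0^TE\|(v_1\wedge v_2)(t)\|^2dt=0.
$$
\end{prop}

\begin{proof}
Let $\hat\alpha_i(k)$ be the Fourier coefficients of $\alpha_i^N(t)$, so that
$|\hat\alpha_i(k)|\le1$.  Parseval's identities on $\T^d$ and on $\T_N^d$ give
\begin{align*}
\lan v_1(t),v_2(t)\ran&=\sum_{k\in\Z^d}e^{-4\pi^2\bar da|k|^2}
\hat\alpha_1(k)\overline{\hat\alpha_2(k)},\\
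Q_a(\si^N(t))&=\sum_{k\in\Z^d\cap(-N/2,N/2]^d}e^{-\bar da\lambda_N(k)}
\hat\alpha_1(k)\overline{\hat\alpha_2(k)},
\end{align*}
where $\lambda_N(k)=4N^2\sum_{j=1}^d\sin^2(\pi k_j/N)$.  Now
$\lambda_N(k)\to4\pi^2|k|^2$, and $\lambda_N(k)\ge16|k|^2$ in the range of
summation.  By dominated convergence, for fixed $a$ the difference of the two
sums tends to $0$ as $N\to\infty$, uniformly in the configuration.  Since
$(v_1\wedge v_2)^2\le v_1v_2$, we obtain
$$
E\|(v_1\wedge v_2)(t)\|^2\le F(t,a)+o(1)
$$
uniformly in $t$.  For any $t_0>0$, Theorem \ref{thm:seg} and (B2) show that
$\Lim\sup_{t\ge t_0}F(t,a)$ is at most $8/n$ for every $n\ge4$, hence is zero.
Together with $F\le1$, this proves both claims.
\end{proof}

We next estimate the remainder
\begin{equation} \label{eq:R}
R(t)=v(t)-w_0-\De\int_0^tz(s)\,ds.
\end{equation}

\begin{prop} \label{prop:R}
We have $\Lim\,\sup_{t\le T}E\|R(t)\|^2=0$.
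\end{prop}

\begin{proof}
The signed measure $\xi^N=\alpha_1^N-\alpha_2^N$ is not changed by killings.
Hence, for $\fa\in C^\infty(\T^d)$,
$$
M_t=\lan\xi^N(t)-\xi^N(0),\fa\ran
-\int_0^t\lan d_1\alpha_1^N(s)-d_2\alpha_2^N(s),\De^N\fa\ran\,ds
$$
is a martingale that jumps only at exchanges; here $\De^N$ acts on
$x\mapsto\fa(x/N)$.  The jumps have size at most
$\|\nabla\fa\|_\infty N^{-d-1}$ and total rate at most $d\bar dN^{d+2}$, so
$E[M_t^2]\le d\bar d\,t\,\|\nabla\fa\|_\infty^2N^{-d}$.  Take
$\fa=p_a(r-\cdot)$.  Since $\De^N\fa=\De\fa+O(N^{-2})$, we find
$$
R(t,r)=v(0,r)-w_0(r)+M_t+O(N^{-2}),
$$
and for fixed $a$ the bounds on the last two terms are uniform in $r$ and
$t\le T$.  By (B1) and bounded convergence, $E\|v(0)-p_a*w_0\|^2\to0$.  Thus
$$
\limsup_{N\to\infty}\,\sup_{t\le T}E\|R(t)\|^2\le\|p_a*w_0-w_0\|^2,
$$
and the right hand side vanishes as $a\downarrow0$.
\end{proof}

\section{Convergence of the smoothed densities to the solution of the free
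boundary problem} \label{sec:4}

\subsection{Stability of approximate solutions}

Let $(\cdot,\cdot)_T$ and $\|\cdot\|_T$ be the inner product and norm of
$L^2([0,T]\times\T^d)$.  For any two functions $v,z$ in this space, define $R$
by \eqref{eq:R} in the sense of distributions, and set
$$
\cE(v,z)=\|R\|_T+\|z-\D(v)\|_T,
$$
with $\cE(v,z)=\infty$ if $R$ is not square integrable.

\begin{lem} \label{lem:weak}
A bounded function $w$ on $[0,T]\times\T^d$ satisfies \eqref{eq:weak} for all
$\psi$ as in Definition \ref{def:weak} if and only if $\cE(w,\D(w))=0$.
\end{lem}

\begin{proof}
For $\psi(t,r)=g(t)\fa(r)$ with $\fa\in C^\infty(\T^d)$, $g\in C^1([0,T])$ and
$g(T)=0$, an integration by parts in $t$ turns \eqref{eq:weak} into
$$
\int_0^Tg'(t)\Big\{\lan w(t)-w_0,\fa\ran
-\int_0^t\lan\D(w(s)),\De\fa\ran\,ds\Big\}dt=0.
$$
As $g'$ is an arbitrary continuous function, these identities say exactly that
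the remainder of $(w,\D(w))$ is zero.  A general $\psi$ is the limit in
$C^{1,2}$ of its Fej\'er sums in $r$, which are finite sums of such products.
\end{proof}

\begin{prop} \label{prop:stab}
There is $C=C(d_1,d_2)$ such that, for any two pairs $(v,z)$ and
$(\tilde v,\tilde z)$,
$$
\|v-\tilde v\|_T+\|z-\tilde z\|_T\le C\{\cE(v,z)+\cE(\tilde v,\tilde z)\}.
$$
\end{prop}

\begin{proof}
We may assume that $\delta=\cE(v,z)+\cE(\tilde v,\tilde z)$ is finite.  Put
$V=v-\tilde v$ and $Z(t)=\int_0^t(z-\tilde z)\,ds$.  Then
$$
V=\De Z+\rho,\qquad \partial_tZ=\D(v)-\D(\tilde v)+\eta,
$$
where $\|\rho\|_T\le\delta$ and $\|\eta\|_T\le\delta$.  In particular, $\De Z$
and $\partial_tZ$ are square integrable.  Each Fourier coefficient
$\hat Z(t,k)$ is absolutely continuous in $t$ and vanishes at $t=0$, so
Parseval's identity gives
$$
(\De Z,\partial_tZ)_T=-2\pi^2\sum_{k\in\Z^d}|k|^2|\hat Z(T,k)|^2\le0.
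$$
The slopes of $\D$ lie between $d_1\wedge d_2$ and $\bar d$.  Therefore
$\|\partial_tZ\|_T\le\bar d\|V\|_T+\delta$, and
$$
(d_1\wedge d_2)\|V\|_T^2\le(V,\partial_tZ-\eta)_T
\le(\rho,\partial_tZ)_T-(V,\eta)_T
\le(\bar d+1)\delta\|V\|_T+\delta^2.
$$
This bounds $\|V\|_T$, and then $\|\partial_tZ\|_T=\|z-\tilde z\|_T$, by a
constant multiple of $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $v,z$ be again the random functions of Section \ref{sec:3}.  By
\eqref{eq:split} and Propositions \ref{prop:min} and \ref{prop:R},
\begin{equation} \label{eq:defect}
\Lim E[\cE(v,z)]=0.
\end{equation}

{\it Step 1: existence and uniqueness.}
By \eqref{eq:defect}, for each $n\ge1$ we can choose $a$, then $N\ge N_0(a)$,
and then one trajectory of the process, so that the resulting pair
$(v^n,z^n)$ satisfies $|v^n|\le2$ and $\cE(v^n,z^n)\le1/n$.  Proposition
\ref{prop:stab} shows that $v^n$ converges in $L^2([0,T]\times\T^d)$ to some
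$w$ with $|w|\le2$.  Then $z^n\to\D(w)$, and passing to the limit in
\eqref{eq:R} gives $\cE(w,\D(w))=0$.  By Proposition \ref{prop:stab}, no other
function has this property.  In particular, the functions obtained for
different $T$ are consistent, and by Lemma \ref{lem:weak} they define the
unique weak solution of \eqref{eq:P}.

The distribution $w_0+\De\int_0^t\D(w(s))\,ds$ is continuous in $t$ and equals
$w(t)$ for a.e.\ $t$.  It is therefore a function bounded by $2$ for every
$t$, and we choose the version of $w$ for which
\begin{equation} \label{eq:version}
w(t)=w_0+\De\int_0^t\D(w(s))\,ds\qquad\text{for every } t\ge0.
\end{equation}
For $t>0$, define $u_1(t)=w(t)^+$ and $u_2(t)=w(t)^-$.  Then (2) holds, and
$u_1(t)u_2(t)=0$.  It remains to prove the convergence in (1).  For $t=0$ it
is (B1), so we fix $t\in(0,T]$.

{\it Step 2: convergence of the difference.}
Proposition \ref{prop:stab} with $(\tilde v,\tilde z)=(w,\D(w))$ and
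\eqref{eq:defect} give $\Lim E\|z-\D(w)\|_T=0$.  By \eqref{eq:R} and
\eqref{eq:version}, for $\fa\in C^\infty(\T^d)$,
$$
\lan v(t)-w(t),\fa\ran=\lan R(t),\fa\ran
+\int_0^t\lan z(s)-\D(w(s)),\De\fa\ran\,ds.
$$
Using Proposition \ref{prop:R}, we get $\Lim E|\lan v(t)-w(t),\fa\ran|=0$.
Moreover $|\lan\xi^N(t)-v(t),\fa\ran|\le\|\fa-p_a*\fa\|_\infty$, which vanishes
as $a\downarrow0$.  Since $\xi^N$ does not depend on $a$, we conclude that
\begin{equation} \label{eq:diff}
\lim_{N\to\infty}E|\lan\xi^N(t),\fa\ran-\lan w(t),\fa\ran|=0.
\end{equation}

{\it Step 3: convergence of each species.}
Apply \eqref{eq:diff} with $\fa=p_a(r-\cdot)$ and integrate in $r$.  By bounded
convergence, $E\|v(t)-p_a*w(t)\|_{L^1}\to0$ for fixed $a$, and hence
$\Lim E\|v(t)-w(t)\|_{L^1}=0$.  By \eqref{eq:split},
$$
|v_i(t)-u_i(t)|\le|v(t)-w(t)|+(v_1\wedge v_2)(t),\quad i=1,2,
$$
so Proposition \ref{prop:min} yields $\Lim E\|v_i(t)-u_i(t)\|_{L^1}=0$.
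Finally,
$$
|\lan\alpha_i^N(t),\fa\ran-\lan u_i(t),\fa\ran|
\le\|\fa-p_a*\fa\|_\infty+\|\fa\|_\infty\|v_i(t)-u_i(t)\|_{L^1}.
$$
Taking expectations and letting $N\to\infty$ and then $a\downarrow0$, we see
that the left hand side tends to $0$ in mean, hence in probability.  As $T$
was arbitrary, the proof is complete. \qed

\subsection{Proof of Corollary \ref{cor:main}}

We only have to verify (B1).  The weak limits $u_i(0,\cdot)$ take values in
$[0,1]$.  For $\fa\in C^\infty(\T^d)$, let
$X=\sum_x\{\si_{i,x}-u_i^N(0,x)\}\fa(x/N)$.  Under $\nu_0^N$, its terms are
independent and centered, and each lies in an interval of length at most
$\|\fa\|_\infty$.  So Hoeffding's lemma gives
$E^{\nu_0^N}[e^{\pm\gamma X}]\le\exp(\gamma^2N^d\|\fa\|_\infty^2/8)$ for
$\gamma>0$.  The entropy inequality
$E^\mu[Y]\le H(\mu|\nu)+\log E^\nu[e^Y]$ with $Y=\gamma|X|$ now shows that
$$
N^{-d}E^{\mu_0^N}|X|\le\frac{H(\mu_0^N|\nu_0^N)+\log2}{\gamma N^d}
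+\frac\gamma8\|\fa\|_\infty^2.
$$
Letting $N\to\infty$ and then $\gamma\downarrow0$, we get $N^{-d}X\to0$ in
probability.  Since $N^{-d}\sum_xu_i^N(0,x)\fa(x/N)\to\lan u_i(0),\fa\ran$ by
weak convergence and the uniform continuity of $\fa$, (B1) follows. \qed

\end{document}
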